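\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\title[Operators with gaps, without block decomposition]{Distinguished extension and eigenvalues in a gap without block decomposition. Application to critical Dirac-Coulomb operators}
\author{Claude}
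\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a Hermitian form and an arbitrary subspace of its domain we attach a two-sided sequence of min-max levels. If this sequence is not constant, the levels between its two limits are exactly the eigenvalues, in that interval, of a canonical self-adjoint operator. No orthogonal splitting and no closability are assumed. This extends a theorem of Dolbeault, Esteban and S\'er\'e and answers their question about quadratic forms. The result is optimal: if a symmetric operator in a separable space is not semibounded, every gap of every self-adjoint extension is obtained in this way. As an application we treat Dirac operators with finitely many Coulomb singularities of either sign, or matrix-valued, up to and including the critical coupling constant $1$. One explicit subspace gives all the eigenvalues in $(-1,1)$.
\end{abstract}

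\maketitle

\section{Introduction and main results}

Let $D=-i\alpha\cdot\nabla+\beta$ be the free Dirac operator in $L^2(\R^3,\C^4)$. In terms of the Pauli matrices $\sigma=(\sigma_1,\sigma_2,\sigma_3)$, it acts on pairs of two-spinors by
\[
D(\phi,\chi)=(\phi-i\sigma\cdot\nabla\chi,\;-i\sigma\cdot\nabla\phi-\chi),
\]
see~\cite{Th}. For a potential $V$ with Coulomb singularities one has to select a self-adjoint realization of $D+V$, and one would like a variational formula for its eigenvalues in $(-1,1)$.

For singularities bounded by $\nu/|x|$ with $\nu<1$, the first problem was solved in~\cite{Wu,Ne76,Ne77,Ka}, including several centers and matrix potentials. Esteban and Loss~\cite{EL} reached $\nu=1$ for attractive potentials, and their extension is the limit of truncated operators~\cite{ELS19}. For the second problem, the min-max formula proposed by Talman~\cite{Ta} led to the abstract principles of~\cite{GS,DES00,DES06,MM,Se}. Extended charges are studied in~\cite{ELS21}, and a different, triple variational principle for operators that are already self-adjoint is given in~\cite{LS}.

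Schimmer, Solovej and Tokus~\cite{SST} solved both problems by one abstract construction. Its most general form known to us is due to Dolbeault, Esteban and S\'er\'e~\cite[Theorem~1]{DES}. They take a symmetric operator $A$ with dense domain $F$ and complementary orthogonal projectors $\Lambda_\pm$. With $F_\pm=\Lambda_\pm F$ and
\[
\lambda_k=\inf_{Y\subset F_+,\ \dim Y=k}\ \ \sup_{x\in(Y\oplus F_-)\setminus\{0\}}\frac{\ip{x}{Ax}}{\|x\|^2}\qquad(k\ge0),
\]
their assumptions are
\[
\text{(H1)}\ \ F_\pm\subset F,\qquad \text{(H2)}\ \ \lambda_0<\infty,\qquad \text{(H3)}\ \ \lambda_\infty:=\lim\lambda_k>\lambda_0 .
\]
They obtain a self-adjoint extension $\widetilde A$, characterized by a condition on its domain. Its eigenvalues in $(\lambda_0,\lambda_\infty)$ are the $\lambda_k$ lying there, and $\lambda_\infty=\inf\big(\sigma_{\rm ess}(\widetilde A)\cap(\lambda_0,\infty)\big)$.

The splitting is a real constraint. With repulsive singularities, the application in~\cite{DES} is limited to one center of each sign, to a repulsive coupling at most $2/(\pi/2+2/\pi)\approx0.906$, and to eigenvalues above $\lambda_0$. In this paper we remove the splitting, allow arbitrary forms, and determine exactly which extensions the resulting construction produces.

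\smallskip
Throughout, $\HH$ is a complex Hilbert space, $F$ is a dense subspace and $a$ is a Hermitian form on $F$, linear in the second variable. We write $a(x)=a(x,x)$ and $a_E=a-E\|\cdot\|^2$. For a subspace $W\subset F$ let
\[
\tau(W):=\sup_{x\in W\setminus\{0\}}\frac{a(x)}{\|x\|^2},
\]
with the conventions $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. Two subspaces are \emph{commensurable}, written $W\sim N$, if $W\cap N$ has finite codimension in both. Their relative dimension is then
\[
[W:N]:=\dim W/(W\cap N)-\dim N/(W\cap N),
\]
and $[W:N]=[W:W']+[W':N]$ whenever $W'\sim N$. We fix \emph{any} subspace $N\subset F$ and set
\begin{equation}\label{levels}
\mu_k:=\inf\big\{\tau(W)\,:\,W\subset F,\ W\sim N,\ [W:N]\ge k\big\},\qquad k\in\mathbb Z .
\end{equation}
This sequence is nondecreasing, with limits $\mu_{\pm\infty}\in[-\infty,+\infty]$. Our only assumption is that it is not constant:
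\begin{equation}\label{H}\tag{H}
\mu_{-\infty}<\mu_{\infty}.
\end{equation}

A real number $E$ is called \emph{regular} if $\mu_k<E<\mu_{k+1}$ for some $k$. By~\eqref{levels} there is then a subspace $W\sim N$ with $[W:N]=k$ and $\tau(W)<E$. We call such a $W$ \emph{adapted to $E$}, and we define, for $x\in F$ and $f\in\HH$,
\[
q_E(x):=\sup_{y\in W}a_E(x+y),\qquad
r_{W,E}(f):=\sup_{x\in F}\,\inf_{y\in W}\big\{2\Re\ip{f}{x+y}-a_E(x+y)\big\}.
\]

\begin{theorem}\label{main}
Assume~\eqref{H}. There is a unique self-adjoint operator $A_N$, acting in a closed subspace $\HH_N$ of $\HH$ with orthogonal projector $\Pi$, such that every regular $E$ is in its resolvent set and
\begin{equation}\label{resolvent}
\ip{f}{(A_N-E)^{-1}\Pi f}=r_{W,E}(f)
\end{equation}
for all $f\in\HH$ and all $W$ adapted to $E$. It has the following properties.

\smallskip\noindent{\rm(i)} The spectrum of $A_N$ in $(\mu_{-\infty},\mu_\infty)$ is discrete. It consists of the levels $\mu_k$ in this interval, counted with multiplicity. Moreover $\mu_\infty=\inf\big(\sigma_{\rm ess}(A_N)\cap(\mu_{-\infty},\infty)\big)$.

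\smallskip\noindent{\rm(ii)} If $x\in F$ and $g\in\HH$ satisfy $a(x,y)=\ip gy$ for all $y\in F$, then $x\in\DD(A_N)$ and $A_Nx=\Pi g$. In particular $\HH_N=\HH$ when such vectors $x$ are dense.

\smallskip\noindent{\rm(iii)} Let $a(x)=\ip x{Ax}$ for a symmetric operator $A:F\to\HH$, and let $W$ be adapted to a regular $E$. The completion $\mathcal Q$ of $F$ for the norm $(2q_E-a_E)^{1/2}$ embeds in $\HH$. The operator $A_N$ is the only self-adjoint extension of $A$ with domain in $\mathcal Q$, and $\DD(A_N)=\DD(A^*)\cap\mathcal Q$.
\end{theorem}

Our second result is a converse.

\begin{theorem}\label{converse}
Let $\HH$ be separable and let $A:F\to\HH$ be symmetric. Let $\widehat A$ be a self-adjoint extension of $A$ and let $I$ be a connected component of $\R\setminus\sigma_{\rm ess}(\widehat A)$. The following are equivalent:

\smallskip\noindent{\rm(i)} there is a subspace $N\subset F$ such that $(\mu_{-\infty},\mu_\infty)=I$ and $A_N=\widehat A$;

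\smallskip\noindent{\rm(ii)} either $A$ is not semibounded, or $\widehat A$ is its Friedrichs extension.
\end{theorem}

Let us compare these statements with earlier work.

\smallskip\noindent$\bullet$
Under (H1)--(H3), the choice $N=F_-$ gives $\lambda_k=\max\{\lambda_0,\mu_k\}$ and $A_N=\widetilde A$; see Subsection~\ref{comparison}. So Theorem~\ref{main} recovers the extension and the min-max principle of~\cite{DES}. It dispenses with (H1), and it also yields the eigenvalues in $(\mu_{-\infty},\lambda_0]$.

\smallskip\noindent$\bullet$
It is asked in~\cite{DES} whether the closability problem in the form version of Morozov and M\"uller~\cite{MM} can be avoided without further assumptions. It can. In~\cite{MM} one has (H1)--(H3) and a self-adjoint operator $B$ with $\DD(B)\subset F$ and $a(x,y)=\ip{Bx}y$ on $\DD(B)\times F$. Part~(ii) of Theorem~\ref{main} gives $A_N=B$, and part~(i) is then the desired principle.

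\smallskip\noindent$\bullet$
Krein~\cite{Kr} proved that if $\|(A-E)x\|\ge c\|x\|$ on $F$, with $E\in\R$ and $c>0$, then $E$ is in the resolvent set of some self-adjoint extension. It is observed in~\cite{SST} that a variational gap implies Krein's condition. By Theorem~\ref{converse}, in a separable space \emph{Krein's condition holds for some $E$ if and only if \eqref{H} holds for some $N$}. So no abstract theorem can produce extensions with a gap for a larger class of operators. One also sees that it is $N$, and not $A$, that distinguishes the extension.

\smallskip\noindent$\bullet$
For Dirac operators there is a natural explicit $N$. With it, Theorem~\ref{dirac} covers $V=\sum_z\nu_z|x-z|^{-1}$ for any finite set of centers and all $\nu_z\in[-1,1]$, on the whole gap $(-1,1)$. The min-max principle even holds for all Hermitian matrix potentials with $|V|\le\sum_z|x-z|^{-1}$.

\smallskip
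The proof of Theorem~\ref{main} rests on three facts. First, an exchange lemma reduces~\eqref{levels} to subspaces containing a given adapted $W$. Second, the Schur form $q_E$ gives a Krein space with a bounded map $j$ into $\HH$, and $j$ need not be injective. Third, a Birman--Schwinger identity counts the levels.

The form $q_E$ comes from~\cite{DES00}, and the idea of working with the maximizing vectors rather than their components comes from~\cite{DES}. Non-injective maps $j$ were used for sectorial forms by Arendt and ter Elst~\cite{AtE}, and Krein spaces for indefinite forms in~\cite{FHS}. Relative dimension is a standard tool for strongly indefinite functionals~\cite{Ab}.

Sections~\ref{S2}--\ref{S4} contain the proof of Theorem~\ref{main}, and Section~\ref{S5} that of Theorem~\ref{converse}. Dirac operators are studied in Section~\ref{S6}.

\section{Commensurable subspaces and the form \texorpdfstring{$q_E$}{qE}}\label{S2}

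\subsection{An exchange lemma}

The following statement is purely algebraic.

\begin{lemma}\label{exchange}
Let $s$ be a Hermitian form that is nonpositive on two commensurable subspaces $U$ and $U'$. Then $s$ is nonpositive on a subspace $U''\supset U$ with $[U':U]\le\dim U''/U<\infty$.
\end{lemma}

\begin{proof}
Equip $U_0=U\cap U'$ with the seminorm $(-s)^{1/2}$. By the Cauchy--Schwarz inequality in $U$ and in $U'$, the functional $s(x,\cdot)$ is bounded on $U_0$ for every $x\in U+U'$. Denoting the dual norm by $\|\cdot\|_*$, we see that
\[
s_0(x):=\sup_{y\in U_0}s(x+y)=s(x)+\|s(x,\cdot)\|_*^2
\]
is a Hermitian form on the finite-dimensional space $(U+U')/U_0$. It is nonpositive on $U/U_0$ and on $U'/U_0$. In finite dimension all maximal nonpositive subspaces have the same dimension~\cite{Bo}. So $U/U_0$ lies in a nonpositive subspace of dimension at least $\dim U'/U_0$. Since $s\le s_0$, its preimage $U''$ has the required properties.
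\end{proof}

As a consequence, for $W\sim N$ and $m\ge0$,
\begin{equation}\label{nested}
\inf\big\{\tau(W')\,:\,W\subset W'\subset F,\ \dim W'/W=m\big\}=\max\big\{\tau(W),\,\mu_{[W:N]+m}\big\}.
\end{equation}
Indeed, the inequality $\ge$ is obvious. For the other one, apply the lemma to $a_E$, where $E$ is any number larger than the right-hand side.

\subsection{The completion}

Until the end of Section~\ref{S4} we assume~\eqref{H}. We fix a regular $E$ and an adapted $W$, and put $k=[W:N]$. For $E'\ge E$ let $q_{E'}(x)=\sup_{y\in W}a_{E'}(x+y)$. This quantity vanishes on $W$ and depends only on $x$ modulo $W$. For $x\notin W$ we have $\tau(W+\C x)\ge\mu_{k+1}$, so that
\begin{equation}\label{positive}
q_{E'}(x)>0\qquad\text{for } x\in F\setminus W\text{ and } E\le E'<\mu_{k+1}.
\end{equation}
On $W$ the norms $(-a_{E'})^{1/2}$, $E'\ge E$, are equivalent and dominate a multiple of $\|\cdot\|$. Let $F_W\supset W$ be the space of those $x\in F$ for which $a(x,\cdot)$ is bounded on $W$ for these norms. Then $q_{E'}(x)<\infty$ if and only if $x\in F_W$.

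\begin{proposition}\label{krein}
There are a Hilbert space $K=K_+\oplus K_-$, a linear map $\iota=(\iota_+,\iota_-):F_W\to K$ with dense range, and a bounded map $j:K\to\HH$, such that $\iota(W)$ is a dense subspace of $K_-$ and the following holds. Let $J=\mathrm{diag}(1,-1)$, $j_\pm=j|_{K_\pm}$ and $G_t=t^{-1}+j_-j_-^*$. Then, for $x\in F_W$ and $t>0$,
\begin{gather}
j\iota x=x,\qquad a_E(x)=\ip{\iota x}{J\iota x},\qquad q_E(x)=\|\iota_+x\|^2,\label{K1}\\
q_{E+t}(x)=\|\iota_+x\|^2-\ip{j_+\iota_+x}{G_t^{-1}j_+\iota_+x}.\label{K2}
\end{gather}
\end{proposition}

\begin{proof}
Let $K_-$ be the abstract completion of $W$ for $(-a_E)^{1/2}$, and let $j_-:K_-\to\HH$ extend the inclusion by continuity. For $x\in F_W$, define $\iota_-x\in K_-$ by
\[
a_E(x,y)=-\ip{\iota_-x}{y}_{K_-}\qquad(y\in W).
\]
Put $u(x)=x-j_-\iota_-x$. On $W$ we have $\iota_-y=y$ and $u(y)=0$. For $y\in W$ and $\zeta=\iota_-x+y$,
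\[
a_{E+t}(x+y)=a_E(x)+\|\iota_-x\|^2-\|\zeta\|^2-t\,\|u(x)+j_-\zeta\|^2 .
\]
As $y$ runs through $W$, $\zeta$ runs through a dense subset of $K_-$. Maximizing in $\zeta$, for $t=0$ and for $t>0$, gives
\[
q_E(x)=a_E(x)+\|\iota_-x\|^2,\qquad q_{E+t}(x)=q_E(x)-\ip{u(x)}{G_t^{-1}u(x)}.
\]
For small $t$ we have $q_{E+t}\ge0$ by~\eqref{positive}. Hence $\|u(x)\|^2\le Cq_E(x)$.

Let $K_+$ be the completion of $F_W/W$ for $q_E^{1/2}$, with canonical map $\iota_+$. By the last bound, $u=j_+\iota_+$ for a bounded $j_+:K_+\to\HH$. This gives~\eqref{K1} and~\eqref{K2}. The range of $\iota$ is dense because $\iota(W)$ is dense in $K_-$ and $\iota_+$ has dense range.
\end{proof}

The operator
\[
R=R_{W,E}:=jJj^*=j_+j_+^*-j_-j_-^*
\]
is bounded and self-adjoint in $\HH$. Its restriction to $(\ker R)^\perp$ is injective, so it equals $(A_{W,E}-E)^{-1}$ for a unique self-adjoint operator $A_{W,E}$ in $(\ker R)^\perp$.

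\section{The min-max principle}\label{S3}

In this section we count the spectrum of $A_{W,E}$ above $E$. All infinite dimensions are denoted by $\infty$.

\begin{proposition}\label{count}
For every $E'>E$, one has $\rank\one_{(E,E')}(A_{W,E})=\#\{l\in\mathbb Z:E<\mu_l<E'\}$.
\end{proposition}

\begin{proof}
Let $W\subset W'\subset F$ with $\dim W'/W<\infty$. We first show that
\begin{equation}\label{equiv}
\tau(W')<E'\iff W'\subset F_W\text{ and $q_{E'}$ is negative definite on }W'/W.
\end{equation}
Assume the right-hand side. Since~\eqref{K2} is continuous in $t$, it also holds for some $E''\in(E,E')$, and then $\tau(W')\le E''$. Conversely, let $\tau(W')\le E''$ with $E<E''<E'$, and let $x\in W'\setminus W$. Then $q_{E''}(x)\le0<q_E(x)$, so $j_+\iota_+x\neq0$. Hence~\eqref{K2} is strictly decreasing in $t$, and $q_{E'}(x)<0$.

Write $n_-(s)$ for the supremum of the dimensions of the subspaces on which a form or operator $s$ is negative definite. By~\eqref{nested} and~\eqref{equiv}, the number of levels in $(E,E')$ equals $n_-(q_{E'})$, computed on $F_W/W$.

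Put $t=E'-E$ and $Y=G_t^{-1/2}j_+$. By~\eqref{K2}, $q_{E'}$ is the form of $1-Y^*Y$ restricted to a dense subspace of $K_+$. The operators $Y^*Y$ and $YY^*$ are unitarily equivalent off their kernels. Therefore
\[
n_-(q_{E'})=n_-(1-Y^*Y)=n_-(1-YY^*)=n_-(G_t-j_+j_+^*)=n_-(t^{-1}-R).
\]
The last number is $\rank\one_{(1/t,\infty)}(R)=\rank\one_{(E,E')}(A_{W,E})$.
\end{proof}

\section{The distinguished self-adjoint extension}\label{S4}

\subsection{Independence of the choices}

The aim of this subsection is the following result.

\begin{proposition}\label{indep}
One has $\ip f{R_{W,E}f}=r_{W,E}(f)$ for all $f\in\HH$. The operator $A_{W,E}$ and the space in which it acts depend neither on $W$ nor on $E$.
\end{proposition}

We need a way of computing $r_{W,E}$ in any suitable completion.

\begin{lemma}\label{saddle}
Let $F'$ be a subspace with $F_W\subset F'\subset F$, and let $\iota'$ map $F'$ linearly onto a dense subspace of a Hilbert space $K'$. Let $s$ be a bounded Hermitian form on $K'$ with $s(\iota'x)=a_E(x)$ on $F'$ and $s(\iota'y)\le-c\|\iota'y\|^2$ on $W$, for some $c>0$. If $X\in K'$ satisfies $s(X,\iota'x)=\ip fx$ for all $x\in F'$, then $r_{W,E}(f)=s(X)$.
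\end{lemma}

\begin{proof}
For $x\notin F_W$ the infimum in the definition of $r_{W,E}$ is $-\infty$. For $x\in F'$ we have $2\Re\ip fx-a_E(x)=s(X)-s(\iota'x-X)$. Hence
\[
r_{W,E}(f)=s(X)-\inf_{x\in F'}\hat s(\iota'x-X),\qquad\text{where }\ \hat s(\xi):=\sup_{y\in W}s(\xi+\iota'y).
\]
Since $s$ is uniformly negative on $\iota'(W)$, $\hat s$ is a bounded form on $K'$. It is nonnegative because $\hat s(\iota'x)=q_E(x)\ge0$. By density the infimum is $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{indep}]
The first assertion is Lemma~\ref{saddle} with $\iota'=\iota$ and $X=Jj^*f$.

\emph{Changing $W$.} Let $W'$ also be adapted to $E$, and let $c<r_{W,E}(f)$. On $F\times\C$ consider the form
\[
s(x,\zeta)=a_E(x)-2\Re\ip{\zeta f}{x}+c|\zeta|^2 .
\]
For some $x$ it is nonpositive on $U'=(W\times\{0\})+\C(x,1)$. It is also nonpositive on $U=W'\times\{0\}$, and $[U':U]=1$. By Lemma~\ref{exchange} it is nonpositive on $U+\C(x',\zeta)$ for some $(x',\zeta)\notin U$. Applying~\eqref{positive} to $W'$ shows that $\zeta\ne0$, so we may take $\zeta=1$. This gives $r_{W',E}(f)\ge c$. By symmetry $r_{W,E}=r_{W',E}$, that is, $R_{W,E}=R_{W',E}$.

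\emph{Changing $E$.} Let $E'=E+t>E$ be regular. By~\eqref{nested} there is $W'\supset W$ adapted to $E'$, and clearly $F_{W'}\subset F_W$. By Proposition~\ref{count}, $E'$ is in the resolvent set of $A_{W,E}$, so $1-tR$ is invertible. On $K$ put
\[
s(\xi)=\ip\xi{J\xi}-t\|j\xi\|^2,\qquad X=Jj^*(1-tR)^{-1}f .
\]
Then $s(\iota x)=a_{E'}(x)$ and $s(X,\iota x)=\ip fx$ for $x\in F_W$. For $x\in W'$ we have $a_{E'}(x)\le-c\|\iota_+x\|^2$ with $c>0$, by~\eqref{equiv}. We also have $a_{E'}(x)\le a_E(x)=\|\iota_+x\|^2-\|\iota_-x\|^2$. Together these give $(1+2/c)\,a_{E'}(x)\le-\|\iota x\|^2$.

So Lemma~\ref{saddle} applies to the pair $(W',E')$, and
\[
\ip f{R_{W',E'}f}=s(X)=\ip f{R(1-tR)^{-1}f}.
\]
Thus $R_{W',E'}=R(1-tR)^{-1}$. This operator has the same kernel as $R$, and $A_{W',E'}=A_{W,E}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Set $A_N:=A_{W,E}$ and $\HH_N:=(\ker R)^\perp$. Proposition~\ref{indep} gives~\eqref{resolvent}, which determines $R$, hence $\HH_N$ and $A_N$.

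(i) A compact subinterval of $(\mu_{-\infty},\mu_\infty)$ contains $\mu_k$ for only finitely many $k$, and its other points are regular. So Proposition~\ref{count}, now valid for $A_N$ and every regular $E$, gives the description of the spectrum. If $\mu_\infty<\infty$, the rank of $\one_{(E,E')}(A_N)$ is finite for $E'<\mu_\infty$ and infinite for $E'>\mu_\infty$. Hence $\mu_\infty\in\sigma_{\rm ess}(A_N)$.

(ii) Here $x\in F_W$ and $\ip{J\iota x}{\iota y}=\ip{g-Ex}{j\iota y}$ for all $y\in F_W$. So $\iota x=Jj^*(g-Ex)$, and $x=R(g-Ex)$.

(iii) Now $F_W=F$ and $\|\iota x\|^2=2q_E(x)-a_E(x)$, so $K$ is the completion in the statement. By~(ii), $A_N$ is a self-adjoint extension of $A$ in $\HH$. By density,
\[
\ip{J\xi}{\iota y}=\ip{j\xi}{(A-E)y}\qquad(\xi\in K,\ y\in F).
\]
This shows that $j$ is injective, and we identify $\mathcal Q$ with $j(K)$. Clearly $\DD(A_N)=R\HH\subset\DD(A^*)\cap\mathcal Q$. Conversely, if $j\xi\in\DD(A^*)$, the same identity gives $\xi=Jj^*(A^*-E)j\xi$, so $j\xi\in R\HH$. Any self-adjoint extension with domain in $\mathcal Q$ is therefore a restriction of $A_N$, hence equal to it.\qed

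\subsection{The case of an orthogonal splitting}\label{comparison}

Assume (H1)--(H3) and take $N=F_-$. By~\eqref{nested}, $\lambda_k=\max\{\lambda_0,\mu_k\}$ for $k\ge0$. Thus $\mu_0\le\lambda_0<\lambda_\infty=\mu_\infty$ and~\eqref{H} holds.

Let $E>\lambda_0$ be regular, and choose an adapted $W=Y\oplus F_-$ with $Y\subset F_+$ of finite dimension. In~\cite[Sections 2--4]{DES}, $F$ is mapped onto a dense subspace of a product $K'=\DD(\bar q)\times\DD(\bar b)$ of two form domains, on which $a_E$ becomes $s=\bar q\oplus(-\bar b)$. The image of $F_-$ is dense in the second factor, where $\bar b$ is coercive. The form $\bar q$ closes $x_+\mapsto\sup_{y\in F_-}a_E(x_++y)$, which is negative definite on $Y$. So $s$ is uniformly negative on the image of $W$.

Moreover, $(\widetilde A-E)^{-1}f$ is obtained there as the sum of the two components of the solution $X\in K'$ of $s(X,\cdot)=\ip f\cdot$. Lemma~\ref{saddle} gives $\ip f{(\widetilde A-E)^{-1}f}=s(X)=r_{W,E}(f)$. Hence $\widetilde A=A_N$.

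\begin{remark}
It is left open in~\cite{DES} whether the map $L_E$, which sends $x_+\in F_+$ to the generalized maximizer of $y\mapsto a_E(x_++y)$, is always closable. It is not. In $L^2(0,1)^2$ take $F=H^2(0,1)\times C_c^\infty(0,1)$ and $A(u,v)=(u+v'',u''+v'')$. Then $\lambda_0=-\pi^2$ and $\lambda_1\ge1$. The function $u+L_0u$ is the affine function with the same boundary values as $u$. If $u_n\to0$ in $L^2$ and $u_n(0)=u_n(1)=1$, then $L_0u_n\to1$.
\end{remark}

\section{The converse}\label{S5}

In this section we prove Theorem~\ref{converse}. Suppose first that $A$ is semibounded and that $N$ satisfies~\eqref{H}. By~\eqref{K1}, $|a(x)|+\|x\|^2\le C\|\iota x\|^2$ on $F$. So $\DD(A_N)$ lies in the domain of the closure of $a$, and this property characterizes the Friedrichs extension. Thus (i) implies~(ii).

From now on we assume~(ii), and we build $N$ by induction.

\subsection{Finite configurations}

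Let $\gamma_\infty=\inf I\ge-\infty$, and choose $E_-<E_+$ such that $[E_-,E_+]\subset I\setminus\sigma(\widehat A)$. On $\DD=\DD(\widehat A)$ put $\hat a(x)=\ip x{\widehat Ax}$ and $r=\hat a_{E_+}$. In this section $\Lambda_\pm$ are the spectral projectors of $\widehat A$ above and below $E_+$, and $\DD_\pm=\Lambda_\pm\DD$.

A \emph{configuration of height} $\gamma\in(\gamma_\infty,E_-]$ is a triple $(s,M,P)$ with the following properties:
\begin{itemize}
\item $s(x)=\ip x{(\widehat A-\gamma-C)x}$ on $\DD$, where $C$ is self-adjoint, of finite rank, and commutes with $\Lambda_\pm$;
\item $s\ge\hat a_{E_-}$ on $\DD$, and $s\le-c\|\cdot\|^2$ on $\DD_-$ for some $c>0$;
\item $M$ and $P$ are finite-dimensional subspaces of $\DD$, $s$ is negative definite on $M$, and $r$ is positive definite on $P$.
\end{itemize}

\begin{lemma}\label{moves}
Let $(s,M,P)$ be a configuration of height $\gamma$ and let $X\in\DD$. Each of the following changes can be made so that the result is again a configuration.

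\smallskip\noindent{\rm(a)} Enlarge $M$ and $P$ so that $X\in M+P$. If $\widehat A$ is the Friedrichs extension and $M,P,X$ lie in $F$, this can be done inside $F$.

\smallskip\noindent{\rm(b)} If $A$ is not semibounded and $\delta>0$, adjoin to $M$ a vector $d$ with $X+d\in F$ and $|r(d)|\le\delta$.

\smallskip\noindent{\rm(c)} Given $\gamma'\in(\gamma_\infty,\gamma)$, replace $s$ by a form $s'\ge s$ of height $\gamma'$.
\end{lemma}

\begin{proof}
(a) We use angular operators, as in~\cite{Bo}. Both $s$ and $r$ are diagonal for $\DD=\DD_+\oplus\DD_-$, positive definite on $\DD_+$ and negative definite on $\DD_-$. They define norms $|\cdot|_s$ and $|\cdot|_r$ on $\DD_\pm$. Since $s\ge r$, we have $|\cdot|_r\le|\cdot|_s$ on $\DD_+$ and $|\cdot|_s\le|\cdot|_r$ on $\DD_-$.

The space $M$ is the graph of a strict $|\cdot|_s$-contraction from $\Lambda_-M$ to $\DD_+$. Composing it with the $s$-orthogonal projector onto $\Lambda_-M$, we get a strict $|\cdot|_s$-contraction $L_1:\DD_-\to\DD_+$ of finite rank whose graph contains $M$. In the same way, $P$ lies in the graph of a strict $|\cdot|_r$-contraction $L_2:\DD_+\to\DD_-$.

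By the comparison of norms, $L_2L_1$ is a strict $|\cdot|_s$-contraction. It has finite rank, so $1-L_2L_1$ is bijective on $\DD_-$. Put
\[
y=(1-L_2L_1)^{-1}(\Lambda_-X-L_2\Lambda_+X),\qquad m=y+L_1y,\qquad p=X-m .
\]
Then $m$ is in the graph of $L_1$ and $p$ is in the graph of $L_2$. So we may adjoin $m$ to $M$ and $p$ to $P$.

In the Friedrichs case, if $m\in M$ or $p\in P$, both vectors are already in $F$. Otherwise replace $m$ by a vector $m'\in F$ close to it in the form norm, and $p$ by $X-m'$. The two Gram matrices remain definite.

(b) Let $d\in F-X$, which can be taken of arbitrarily small norm. As $a$ is unbounded in both directions, there are $e_l\in F$ with $e_l\to0$ and $a(e_l)=-\delta/2-s(d)$. Since $s-\hat a$ is bounded and $d\in\DD$, we have $s(d+e_l)\to-\delta/2$.

A diagonal argument gives $d_l\in F-X$ with $d_l\to0$ and $s(d_l)\to-\delta/2$. Then $r(d_l)\to-\delta/2$, and $s(m,d_l)\to0$ for each $m\in M$. So $s$ is negative definite on $M+\C d_l$ for large $l$.

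(c) The restriction $G$ of $-(\widehat A-\gamma-C)$ to $\Lambda_-\HH$ satisfies $G\ge c$. By Weyl's theorem it has no essential spectrum below $\gamma-\gamma_\infty$. Fix $\kappa\in(\gamma-\gamma',\gamma-\gamma_\infty)$. Let $Q$ be the orthogonal projector onto the finite-dimensional space spanned by $\Lambda_+M$, $\Lambda_-M$ and the range of $\one_{[0,\kappa]}(G)$. Put
\[
s'(x)=s(x)+(\gamma-\gamma')\|(1-Q)x\|^2 .
\]
Then $s'=s$ on $M$, and $s'\le-\min\{c,\kappa-\gamma+\gamma'\}\|\cdot\|^2$ on $\DD_-$.
\end{proof}

\subsection{Construction of \texorpdfstring{$N$}{N}}

Let $(X_n)$ be a sequence in $\DD$ that is dense for the graph norm. In the Friedrichs case, take instead a sequence in $F$ that is graph-dense in $F$. Let $\gamma_n<E_-$ decrease strictly to $\gamma_\infty$. Start from the configuration $(\hat a_{E_-},\{0\},\{0\})$.

At stage $n$, apply (a) to $X_n$, staying inside $F$ in the Friedrichs case. If $A$ is not semibounded, apply (b) with $\delta=1/n$ to $X_n$ and to each vector adjoined to $M$ at an earlier stage. Finally apply (c) with $\gamma'=\gamma_n$, and call the new form $s_n$.

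Now let $M$ and $P$ denote the unions over all stages. Each $s_n$ is nonpositive on $M$, and $b:=-r\ge(E_+-E_-)\|\cdot\|^2$ on $M$. By construction, $M\cap F$ is $b$-dense in $M$. Let $\overline M$ be the space of limits in $\HH$ of $b$-Cauchy sequences in $M$, and define
\[
N:=F\cap\overline M .
\]

\emph{The lower levels.} Let $y\in N$ be the limit of such a sequence $(y_l)$. Since $\widehat A$ is symmetric,
\[
r(y-y_l)=\lim_m\lim_{m'}r(y_{m'}-y_l,\,y_m-y_l).
\]
So $r(y-y_l)\to0$, and therefore $r(y_l)\to r(y)$. It follows that $\hat a_{E_-}\le s_n\le0$ on $N$. Thus $\tau(N)\le E_-$, and $a\le\gamma_n\|\cdot\|^2$ on a subspace of finite codimension in $N$. Hence $\mu_{-\infty}\le\gamma_\infty$.

\emph{The level $\mu_1$.} For $x\in\DD$ we have $\sup_{y\in M}r(x+y)=r(x)+\|r(x,\cdot)\|_*^2$, where $\|\cdot\|_*$ is the norm dual to $b^{1/2}$. This function is continuous for the graph norm and nonnegative on $M+P$. So it is nonnegative on $F$. For each $x\in F$ there are therefore $y_l\in M\cap F$ with $-r(x-y_l)\le1/l$.

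Suppose that $\tau(N+\C x)<E_+$. On $N+\C x$ the form $-r$ then dominates a multiple of $\|\cdot\|^2$. So $(y_l)$ is $b$-Cauchy and tends to $x$, which means that $x\in N$. By~\eqref{nested} we conclude that $\mu_1\ge E_+$. In particular~\eqref{H} holds, and $N$ is adapted to every $E\in(E_-,E_+)$.

\emph{The extension.} If $A$ is semibounded, we already know that $A_N=\widehat A$. Otherwise $X_n\in F+M$ by~(b). On $N$ the norm of $\mathcal Q$ is equivalent to $b^{1/2}$, so $M\subset\mathcal Q$. Hence $X_n\in\DD(A^*)\cap\mathcal Q=\DD(A_N)$ and $A_NX_n=\widehat AX_n$. As the $X_n$ are graph-dense, $\widehat A\subset A_N$, so these self-adjoint operators coincide.

Finally, $(\mu_{-\infty},\mu_\infty)$ contains $(\gamma_\infty,E_+)$, so it equals $I$ by Theorem~\ref{main}\,(i).\qed

\section{Applications to Dirac-Coulomb operators}\label{S6}

Let $Z\subset\R^3$ be finite and $\Omega=\R^3\setminus Z$. Let $v\ge0$ be smooth on $\Omega$ and tend to $0$ at infinity, with $v-|x-z|^{-1}$ bounded near each $z\in Z$. The main example is $v=\sum_{z\in Z}|x-z|^{-1}$. We set
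\[
w=2+v,\qquad\varrho=\frac{w}{\log^2w},\qquad T=-\frac iw\,\sigma\cdot\nabla .
\]
Note that $1\le\varrho\le3w$, and that $\varrho$ is comparable to $|x-z|^{-1}\log^{-2}|x-z|$ near $z$. We write $L^2_w$, $L^2_\varrho$ for the weighted spaces and $\|\cdot\|_w$, $\|\cdot\|_\varrho$ for their norms. With $\mathfrak F=C_c^\infty(\Omega,\C^2)$, we take
\[
F=\mathfrak F\times\mathfrak F,\qquad N=\{(-T\chi,\chi):\chi\in\mathfrak F\}.
\]
For $w\equiv2$, the spinors $(-T\chi,\chi)$ and $(\phi,T\phi)$ are those of the dual kinetic balance method~\cite{Sh}. Putting a potential in the denominator is the idea of atomic balance; see~\cite{LeS}.

\begin{theorem}\label{dirac}
Let $V$ be a measurable Hermitian $4\times4$ matrix function whose operator norm satisfies $|V|\le v$. Let $A=(D+V)|_F$.

\smallskip\noindent{\rm(i)} One has $\mu_{\pm\infty}=\pm1$. The self-adjoint extension $A_N$ has essential spectrum $\R\setminus(-1,1)$. Its eigenvalues in $(-1,1)$ are the levels $\mu_k$ in this interval, counted with multiplicity. Moreover $\DD(A_N)\subset L^2_\varrho$.

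\smallskip\noindent{\rm(ii)} Assume in addition that, for some $\nu\in[0,1)$ and almost every $x$ near each $z\in Z$,
\begin{equation}\label{S}\tag{S}
|x-z|\,V(x)\le\nu\qquad\text{or}\qquad|x-z|\,V(x)\ge-\nu ,
\end{equation}
where the alternative may depend on $x$. This always holds if $V$ is real-valued. Then
\[
\DD(A_N)=\DD(A^*)\cap L^2_\varrho .
\]
If $V_l$ are bounded Hermitian potentials with $|V_l|\le v$ and $V_l\to V$ almost everywhere, then $D+V_l\to A_N$ in the norm resolvent sense.
\end{theorem}

\subsection{Two lemmas on \texorpdfstring{$T$}{T}}

The operator $T$ is symmetric on $\mathfrak F$ in $L^2_w$.

\begin{lemma}\label{liouville}
If $\phi\in L^2_\varrho$ and $(1+T^2)\phi=0$ in the sense of distributions on $\Omega$, then $\phi=0$.
\end{lemma}

\begin{proof}
By ellipticity $\phi$ is smooth. There are real $\eta_l\in C_c^\infty(\Omega)$ with $|\nabla\eta_l|\le Cw/\log w$ that equal $1$ on any given compact set for large $l$. One takes a fixed cutoff function of $-l^{-1}\log|x-z|$ near $z$, and of $|x|/l$ near infinity. Testing the equation with $\eta_l^2\phi$ gives
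\[
\|\eta_l\phi\|_w^2+\|T(\eta_l\phi)\|_w^2=\int\frac{|\nabla\eta_l|^2}w|\phi|^2\le C\int_{\{\nabla\eta_l\ne0\}}\varrho\,|\phi|^2\longrightarrow0.\qedhere
\]
\end{proof}

In particular $(1+T^2)\mathfrak F$ is dense in $L^2_w$, and so are the larger spaces $(T\pm i)\mathfrak F$. Thus the closure of $T$, still denoted by $T$, is self-adjoint, and $\mathfrak F$ is a core for $T^2$.

The next lemma is a multi-center form, with logarithmic remainder, of the Hardy--Dirac inequality of~\cite{DES00,DELV}. The localization follows~\cite[Section~6.1]{DES}.

\begin{lemma}\label{hardy}
For each $\varepsilon>0$ there are $c,C>0$ and a compact set $\mathcal K\subset\Omega$ such that, for $\phi\in\DD(T)$,
\[
h_\varepsilon(\phi):=\int\big(w|T\phi|^2+(\varepsilon-v)|\phi|^2\big)\ \ge\ c\int\varrho\,\big(|\phi|^2+|T\phi|^2\big)-C\int_{\mathcal K}|\phi|^2 .
\]
\end{lemma}

\begin{proof}
By density we may take $\phi\in\mathfrak F$. Suppose first that $\phi$ is supported in a small ball around $z$. Write $x=z+r\omega$, $r=e^{-t}$ and $\phi=u(t,\omega)/r$. Then
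\begin{equation}\label{polar}
\sigma\cdot\nabla\phi=-r^{-2}\,\sigma\cdot\omega\,(u'+Bu),\qquad dx=r^3\,dt\,d\omega,
\end{equation}
where $B=1+\sigma\cdot L$ and $L$ is the angular momentum. The operator $B$ is self-adjoint in $L^2(\mathbb S^2)$, satisfies $|B|\ge1$ and anticommutes with $\sigma\cdot\omega$ \cite[Section~4.6]{Th}. With norms taken in $L^2(\mathbb S^2)$, put $k(t)=\|u'\|^2+\|Bu\|^2$. Since $1/w\ge r-Cr^2$ and $v\le1/r+C$,
\[
h_\varepsilon(\phi)\ge\int\big(k-\|u\|^2\big)\,dt-C\int e^{-t}k\,dt .
\]
We have $k-\|u\|^2\ge\|u'\|^2$, and Hardy's inequality gives $\int t^{-2}\|u\|^2\le4\int\|u'\|^2$. As $t\ge1$ on the support, $\int t^{-2}k\le5\int(k-\|u\|^2)$. If the ball is small enough, we obtain
\[
h_\varepsilon(\phi)\ge\frac1{10}\int t^{-2}k\,dt\ge c\int\varrho\,\big(|\phi|^2+|T\phi|^2\big).
\]

In general, take smooth real functions with $\theta_0^2+\sum_z\theta_z^2=1$, where $\theta_z$ is supported in the ball around $z$ and $\theta_0$ vanishes near $Z$. Summing over all of them, we have pointwise
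\[
\sum|T(\theta\phi)|^2=|T\phi|^2+w^{-2}\sum|\nabla\theta|^2\,|\phi|^2 .
\]
The last term is supported in a compact subset of $\Omega$. On the support of $\theta_0$ the weights are bounded, and $v\le\varepsilon/2$ outside a compact set, so the inequality holds for $\theta_0\phi$. Adding the pieces proves the lemma.
\end{proof}

\subsection{The min-max levels}

We now prove Theorem~\ref{dirac}\,(i). For $\psi=(\phi,\chi)\in F$ we have $a(\psi)=2\Re\ip\phi{T\chi}_w+\ip\psi{(\beta+V)\psi}$. So $a$ extends continuously to $\mathcal G=\DD(T)\times\DD(T)$, equipped with the graph norm.

The map $(\phi,\chi)\mapsto(\phi-T\chi,T\phi+\chi)$ is an isomorphism from $\DD(T^2)\times\DD(T^2)$ onto $\mathcal G$, with inverse $(f,g)\mapsto(1+T^2)^{-1}(f+Tg,\,g-Tf)$. Hence $\mathcal G$ is the topological direct sum of
\[
\mathcal P=\{(\phi,T\phi):\phi\in\DD(T^2)\}\qquad\text{and}\qquad\mathcal N=\{(-T\chi,\chi):\chi\in\DD(T^2)\}.
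\]
The space $N$ is dense in $\mathcal N$, and $\mathcal N\cap F=N$.

Let $|E|<1$, $p=(\phi,T\phi)\in\mathcal P$ and $n=(-T\chi,\chi)\in\mathcal N$. From $-v\le V\le v$ and $w=2+v$ we get
\begin{equation}\label{pn}
\begin{aligned}
a_E(p)&\ge\int\big((2w-1-E-v)|T\phi|^2+(1-E-v)|\phi|^2\big)\ \ge\ h_{1-E}(\phi),\\
-a_E(n)&\ge\int\big((2w-1+E-v)|T\chi|^2+(1+E-v)|\chi|^2\big)\ \ge\ h_{1+E}(\chi).
\end{aligned}
\end{equation}
The norm $\|p\|_\varrho$ controls the $H^1$ norm of $\phi$ near $\mathcal K$. So the last term in Lemma~\ref{hardy} is a compact form for this norm, and likewise for $n$. Consequently there are closed subspaces $\mathcal P_0\subset\mathcal P$ and $\mathcal N_0\subset\mathcal N$ of finite codimension, and $c>0$, such that
\begin{equation}\label{coercive}
a_E\ge c\|\cdot\|_\varrho^2\ \text{ on }\mathcal P_0,\qquad a_E\le-c\|\cdot\|_\varrho^2\ \text{ on }\mathcal N_0 .
\end{equation}

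Using $N\cap\mathcal N_0$ in~\eqref{levels} gives $\mu_{-\infty}\le E$. Next let $W\sim N$ with $\tau(W)<E$. Write $W=W_0\dotplus Y$ with $W_0=W\cap N$, and put $d=\dim N/W_0$. The closure $\overline W_0$ in $\mathcal G$ has codimension at most $d$ in $\mathcal N$, and $Y\cap\overline W_0\subset Y\cap N=\{0\}$. Since $a_E\le0$ on $Y+\overline W_0$, this space meets $\mathcal P_0$ only at $0$. Therefore
\[
[W:N]=\dim Y-d\le\dim\mathcal P/\mathcal P_0,
\]
which shows that $\mu_\infty\ge E$.

As $E$ is arbitrary, $(\mu_{-\infty},\mu_\infty)\supset(-1,1)$, and Theorem~\ref{main} applies. Weyl sequences for $D$ in $F$ that escape to infinity show that $\R\setminus(-1,1)\subset\sigma_{\rm ess}(A_N)$. Hence $\mu_{\pm\infty}=\pm1$, and the spectral statements follow.

It remains to prove that $\mathcal Q\subset L^2_\varrho$. Let $W$ be adapted to a regular $E$, and put $W_1=W\cap\mathcal N_0$. The space $F_1=F\cap(\mathcal P_0+\overline W_1)$ has finite codimension in $F$. For $x=p+n\in F_1$, choose $y_l\in W_1$ tending to $n$ in $\mathcal G$. By~\eqref{K1},
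\[
\|\iota_+x\|^2-\|\iota_-x-\iota_-y_l\|^2=a_E(x-y_l)\longrightarrow a_E(p)\ge0 .
\]
Hence $a_E(p)\le\|\iota x\|^2$ and $-a_E(n)=\lim\|\iota_-y_l\|^2\le2\|\iota x\|^2$. By~\eqref{coercive}, $\|x\|_\varrho\le C\|\iota x\|$ on $F_1$. Since $\mathcal Q$ is the sum of the closure of $F_1$ and a finite-dimensional subspace of $F$, it lies in $L^2_\varrho$.\qed

\subsection{The domain}

Assume~\eqref{S} and let $\psi\in\DD(A^*)\cap L^2_\varrho$. By elliptic regularity $\psi\in H^1_{\rm loc}(\Omega)$. We show below that the flux of the current $\psi^*\alpha\psi$ through the sphere $|x-z|=r$ tends to $0$ with $r$. Green's formula then gives $\Im\ip\psi{A^*\psi}=0$; there is no term at infinity because $\psi\in L^2$. So $A^*$ is symmetric on $\DD(A^*)\cap L^2_\varrho$. This space contains the domain of the self-adjoint operator $A_N$, hence equals it.

We use the coordinates~\eqref{polar} and write $\psi=u/r$. Put $U=rV/\max\{1,r|V|\}$. Then $|U|\le1$, $V-U/r$ is bounded near $z$, and at almost every point $1+U\ge1-\nu$ or $1-U\ge1-\nu$. The function $g=(-i\alpha\cdot\nabla+U/r)\psi$ is square integrable near $z$. With $\Gamma=i\alpha\cdot\omega$ and $f=r^2g$, we have
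\[
u'=-Bu+\Gamma Uu-\Gamma f ,
\]
and $m(t):=\|u\|\,\|f\|$ is integrable near $t=+\infty$ by the Cauchy--Schwarz inequality.

Since $\Gamma^*=-\Gamma$, $\Gamma^2=-1$ and $\Gamma B=-B\Gamma$, the operator $S=\Gamma\sgn B$ is a self-adjoint involution that anticommutes with $\Gamma$. Let $u_\pm=\frac12(1\pm S)u$, and define
\[
e=\ip{u_+}{(1+U)u_+}+\ip{u_-}{(1-U)u_-},\qquad G=-\ip u{(\sgn B)u},\qquad\Phi=\ip u{\alpha\cdot\omega\,u}.
\]
Here $\Phi$ is the flux. The differential equation gives
\[
G'=2\ip u{|B|u}+2\Re\ip{Su}{Uu-f}\ge2e-2m,\qquad|\Phi'|=2\,|\Im\ip uf|\le2m .
\]
In particular $\Phi$ has a limit as $t\to\infty$. Next, $G=-2\Re\ip{u_+}{\Gamma u_-}$ and $\Phi=2\Im\ip{u_+}{\Gamma u_-}$. Condition~\eqref{S} implies $e\ge(1-\nu)\int_{\mathbb S^2}\min\{|u_+|,|u_-|\}^2$. Therefore
\[
G^2+\Phi^2\le4\Big(\int_{\mathbb S^2}|u_+|\,|u_-|\Big)^2\le\frac{4}{1-\nu}\,e\,\|u\|^2 .
\]

Suppose that the limit of $\Phi$ is not $0$. Then $|\Phi|\ge c>0$ for large $t$, and
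\[
\Big(\arctan\frac Gc\Big)'=\frac{c\,G'}{c^2+G^2}\ge\frac{c(1-\nu)}{2\|u\|^2}-\frac{2m}c .
\]
Since $\arctan$ is bounded, $\int^\infty\|u\|^{-2}dt<\infty$. But $\psi\in L^2_\varrho$ implies $\int^\infty t^{-2}\|u\|^2dt<\infty$. By the Cauchy--Schwarz inequality, $\int^\infty dt/t<\infty$, which is false. This proves the first part of Theorem~\ref{dirac}\,(ii).\qed

\subsection{Truncated potentials}

We first show that, with $C$ depending only on $v$,
\begin{equation}\label{apriori}
\|\psi\|_\varrho\le C\big(\|(D+V)\psi\|+\|\psi\|\big)\qquad\text{for all }\psi\in F\text{ and all }|V|\le v .
\end{equation}
Write $\psi=p+n$ as above, so that $a(p)-a(n)=\Re\ip{(D+V)\psi}{p-n}$. If~\eqref{apriori} fails, there are potentials $V^{(l)}$ and spinors $\psi_l=p_l+n_l$ with
\[
\|p_l\|_\varrho^2+\|n_l\|_\varrho^2=1,\qquad\|(D+V^{(l)})\psi_l\|+\|\psi_l\|\to0 .
\]
By~\eqref{pn} and Lemma~\ref{hardy}, $\int_{\mathcal K}(|\phi_l|^2+|\chi_l|^2)$ stays away from $0$ for large $l$. By local compactness, $(\phi_l,\chi_l)$ has a nonzero weak limit point $(\phi,\chi)$ in $L^2_\varrho$. Since $\psi_l\to0$, we have $\phi=T\chi$ and $\chi=-T\phi$ as distributions. This contradicts Lemma~\ref{liouville}.

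As $F$ is dense in $H^1(\R^3,\C^4)$, \eqref{apriori} extends to $H^1$ for the bounded potentials $V_l$. So the operators $R_l=(D+V_l-i)^{-1}$ are uniformly bounded from $L^2$ to $L^2_\varrho\cap H^1_{\rm loc}(\Omega)$. This space embeds compactly in $L^2_{\rm loc}(\R^3)$, because $\varrho\to\infty$ at $Z$. By the closed graph theorem, $R_\infty=(A_N-i)^{-1}$ is bounded between the same spaces.

Let $f_l\rightharpoonup f$ in $L^2$. Every weak limit point of $R_lf_l$ lies in $L^2_\varrho$ and solves $(D+V-i)\psi=f$ in $\Omega$. By the description of the domain, it equals $R_\infty f$. So $R_lf_l$ and $R_\infty f_l$ both tend to $R_\infty f$ in $L^2_{\rm loc}(\R^3)$.

Let $\delta_l=(R_l-R_\infty)f_l$, and let $\theta$ be smooth, equal to $0$ near $Z$ and to $1$ near infinity. Since $\theta v$ is bounded and tends to $0$ at infinity,
\[
(D-i)(\theta\delta_l)=[D,\theta]\delta_l-\theta V_lR_lf_l+\theta VR_\infty f_l\longrightarrow0\quad\text{in }L^2 .
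\]
Hence $\delta_l\to0$ in $L^2$. The argument applies to any subsequence, and bounded sequences have weakly convergent subsequences. So $\|R_l-R_\infty\|\to0$, which ends the proof of Theorem~\ref{dirac}.\qed

\begin{remark}
Under~\eqref{S}, any self-adjoint extension with domain in $L^2_\varrho$ equals $A_N$. This applies to the classical subcritical extensions, whose domains lie in $H^{1/2}\subset L^2_w$. By the convergence statement, $A_N$ also equals the critical extension of~\cite{EL,ELS19}.

The constant $1$ cannot be increased. For $V=-\nu/|x|$ with $\nu>1$ there are deficiency vectors of size $O(|x|^{-1})$ at the origin (see~\cite{CP}), so $A^*$ is not symmetric on $\DD(A^*)\cap L^2_\varrho$.

Without~\eqref{S}, we do not claim that $A_N$ is preferable to other extensions. Cassano and Pizzichillo~\cite{CP} found that the usual criteria single out no extension for the critical anomalous magnetic potential, which violates~\eqref{S}.
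\end{remark}

\end{document}
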